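\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Lower bounds for detecting prime ideals]{Doubly exponential lower bounds for detecting prime ideals in polynomial rings over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a proper ideal of $k[x_1,\ldots,x_n]$ generated in degree at most $d$. If $I$ is not prime, then there are $f,g\notin I$ with $fg\in I$ whose degrees are bounded by a polynomial in $d$. Schmidt-G\"ottsch established the existence of such a polynomial, and Simmons and Towsner found one of degree $2^{O(n^2)}$. We show that, over every field, the least possible degree of this polynomial is $2^{\Theta(n)}$. The main point is the lower bound: for large $n$ and $d\geq 2^{n^2}$ we construct a non-prime ideal that coincides with a prime ideal up to degree $d^{2^{n/5-6}}$. The construction uses Sylvester's sequence and line bundles on a power of an elliptic curve.
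\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A proper ideal $I\subseteq k[x_1,\ldots,x_n]$ is \emph{prime up to $b$} if there are no $f,g\notin I$ of total degree at most $b$ with $fg\in I$. Write $b_k(n,d)$ for the least $b$ such that every ideal that is generated in degree at most $d$ and is prime up to $b$ is prime. For fixed $n$ this function is bounded by a polynomial in $d$. We prove that the degree of such a polynomial must grow exponentially with $n$, and that exponential growth is enough.

The study of degree bounds for polynomial ideals begins with Hermann \cite{Hermann} and was continued by Seidenberg \cite{Seidenberg}. Van den Dries and Schmidt \cite{vdDS} used ultraproducts to bound $b_k(n,d)$ independently of $k$. Schmidt-G\"ottsch \cite{SG} refined their method and obtained polynomial growth in $d$, with no estimate for the exponent. Simmons and Towsner \cite{ST} supplied one:
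\[
b_k(n,d)\leq \max\left\{(2d)^{2^{3n^2+2n}},\ (2nd)^{n(n+1)^2 2^{4n+6}}\right\}.
\]
As far as we know, it has remained open whether a singly exponential bound such as $d^{O(n)}$ holds.

Doubly exponential lower bounds are known for neighboring problems. Mayr and Meyer \cite{MM} proved one for ideal membership, and Bayer and Stillman \cite{BS} adapted it to syzygies. Closest to our problem is the theorem of Chistov \cite{Chistov} that the prime ideal of a component of a variety defined in degree $d$ may need a generator of degree $d^{2^{cn}}$. These results say that \emph{some} generator or coefficient has large degree. To bound $b_k(n,d)$ from below we need an ideal for which \emph{every} counterexample to primality has large degree. For this we need a long gap in the degrees of the generators of a syzygy module. Ullery \cite{Ullery} produced ideals with prescribed jumps in the degrees of their syzygies, but for us the jump must be doubly exponential in the number of variables.

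On the algorithmic side, Garg, Oliveira, and Saxena \cite{GOS} showed under the generalized Riemann hypothesis that primality testing over $\mathbb{C}$ lies in the polynomial hierarchy for radical ideals and for equidimensional Cohen--Macaulay ideals. They identify embedded primes as the obstacle in general. The ideals below have exactly one embedded prime.

We prove the following.

\begin{theorem}\label{thm:main}
Let $k$ be any field, let $n\geq 30$, and let $d\geq 2^{n^2}$. There are an ideal $I\subseteq k[x_1,\ldots,x_n]$ generated in degree at most $d$ and a prime ideal $P\supsetneq I$ such that every element of $P\setminus I$ has total degree greater than $d^{2^{n/5-6}}$. Moreover, $P=\sqrt I$ and $I$ is not primary. If $k$ is infinite, then $I$ and $P$ can be taken to be homogeneous of height $2$.
\end{theorem}

If $fg\in I$, then one of the factors lies in $P$, and it lies in $I$ unless its degree exceeds $d^{2^{n/5-6}}$. Thus $I$ is prime up to that degree, although it is neither prime, radical, nor primary. Combining this with the upper bound in Theorem \ref{thm:upper} gives the order of growth.

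\begin{cor}\label{cor:main}
For every field $k$, all $n\geq 30$, and all $d\geq 2^{n^2}$,
\[
d^{2^{n/5-6}}<b_k(n,d)\leq d^{20n4^n}.
\]
\end{cor}

The lower bound is the main contribution; the upper bound uses standard tools. We do not determine the constant in $2^{\Theta(n)}$, and our lower bound does not address fixed $d$ as $n$ grows.

The construction is independent of the Mayr--Meyer ideals. Its doubly exponential growth comes from Sylvester's sequence, which plays a similar role for lattice polytopes \cite{ZPW}. We bring the sequence into algebra through the curved boundary of the ample cone of an abelian variety. Cutkosky, Ein, and Lazarsfeld \cite{CEL} used such boundaries to obtain irrational asymptotic invariants of ideals. The last step is a quantitative version of the classical passage from a reflexive module to a prime Bourbaki ideal \cite{BEG}.

\section{Outline of the argument}

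We first build matrices $\alpha,\beta$ of linear forms for which $\ker\beta$ and $\im\alpha$ differ in exactly one degree, and that degree is very large. We then turn the pair $\im\alpha\subsetneq\ker\beta$ into the pair $I\subsetneq P$.

\begin{itemize}
\item We give two inequalities between sums of unit fractions, in $m$ odd unknowns, whose only common solution is a Sylvester sequence. The last term of this solution is doubly exponential in $m$.

\item On a power of an elliptic curve, such an inequality decides whether a certain line bundle has its cohomology in degree $0$ or in degree $1$. We take the external product of three of these bundles, using the first inequality twice. The resulting family of line bundles has exactly one member with $H^1\neq 0$.

\item We push forward to $(\PP^4)^m$. Beilinson's resolution of the diagonal gives a single linear complex, in $5m$ variables, whose graded pieces compute the cohomology of the whole family. Two consecutive maps in this complex are $\alpha$ and $\beta$.

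\item After adding four variables, we divide $\ker\beta$ by a general free submodule of $\im\alpha$ of corank one. The quotient is a prime ideal $P$, and the image of $\im\alpha$ is $I$.
\end{itemize}

The constants are chosen to keep the estimates short.

\section{Preliminary definitions and results}

The field $k$ is arbitrary unless we say otherwise. Conditions imposed at all points of a variety refer to points over an algebraic closure. For $\bu\in\mathbb{Z}^m$ we write $|\bu|=u_1+\cdots+u_m$.

\subsection{Line bundles on abelian varieties}

\begin{theorem}[Riemann--Roch and the index theorem]\label{thm:index}
Let $X$ be an abelian variety of dimension $g$, and let $L$ and $\Lambda$ be line bundles on $X$ with $\Lambda$ ample. Then $\chi(L)=(L^g)/g!$. If $\chi(L)\neq 0$, then $H^j(X,L)\neq 0$ for exactly one $j$. The polynomial $\chi(L\otimes\Lambda^{t})$ in $t$ then has only real roots, and $j$ is the number of its positive roots, counted with multiplicity.
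\end{theorem}

\begin{proof}
See Section 16 of \cite{Mumford}. Cohomology commutes with extension of the base field, so $k$ need not be algebraically closed.
\end{proof}

\begin{notation}\label{not:L}
Fix an elliptic curve $E$ over $k$ with origin $o$, and a positive integer $q$. For a tuple $\bc=(c_1,\ldots,c_g)$ of positive integers put $\Sigma(\bc)=\sum_i 1/c_i$ and
\[
L(\bc)=\bigl(\OO_E(c_1o)\boxtimes\cdots\boxtimes\OO_E(c_go)\bigr)\otimes\sigma^*\OO_E(-qo),
\]
where $\sigma:E^g\to E$ is the sum map.
\end{notation}

\begin{lemma}\label{lem:L}
We have $\chi(L(\bc))=(1-q\Sigma(\bc))\prod_i c_i$. If $\Sigma(\bc)<1/q$, then $H^j(L(\bc))\neq 0$ exactly for $j=0$. If $\Sigma(\bc)>1/q$, then $H^j(L(\bc))\neq0$ exactly for $j=1$.
\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_g$ be the fibers over $o$ of the projections, and let $D_0=\sigma^{-1}(o)$. Each $D_i$ is a fiber of a map to a curve, so $D_i^2$ is numerically trivial. Any $g$ of these $g+1$ divisors meet transversally in one point. The bundle $\Lambda=\OO(\sum_{i\geq1} c_iD_i)$ is ample, and
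\[
\chi(L(\bc)\otimes\Lambda^t)=\frac1{g!}\Bigl((1+t)\sum_{i\geq 1} c_iD_i-qD_0\Bigr)^g
=(1+t)^{g-1}\bigl(1+t-q\Sigma(\bc)\bigr)\prod_i c_i .
\]
The only root that can be positive is $q\Sigma(\bc)-1$. Apply Theorem \ref{thm:index}.
\end{proof}

\subsection{Linear complexes from sheaves}

Let $\PP=(\PP^4)^m$ and let $S$ be its $\mathbb{Z}^m$-graded coordinate ring, a polynomial ring in $m$ blocks of five variables. For $\bu\in\{0,\ldots,4\}^m$ put $\Omega^{\bu}(\bu)=\Omega^{u_1}(u_1)\boxtimes\cdots\boxtimes\Omega^{u_m}(u_m)$.

\begin{theorem}[Beilinson's spectral sequence]\label{thm:beilinson}
For a coherent sheaf $\FF$ on $\PP$ there is a spectral sequence with
\[
E_1^{-t,j}=\bigoplus_{|\bu|=t}H^j(\FF\otimes\Omega^{\bu}(\bu))\otimes_k\OO(-\bu)
\]
that converges to $\FF$ in total degree $0$ and to $0$ in all other degrees.
\end{theorem}

\begin{proof}
This is the construction of \cite{Beilinson} applied to a product. See Lemma 2.1 and the proof of Proposition 1.2 in \cite{BES}.
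\end{proof}

\begin{lemma}\label{lem:linear}
Let $\FF$ be a coherent sheaf on $\PP$ such that $H^j(\FF(\bi))=0$ for all $j\neq 3$ and all $\bi\in\{-5,\ldots,4\}^m$. Then there is a complex $\cdots\to F_1\to F_0\to 0$ of $\mathbb{Z}^m$-graded free $S$-modules with the following properties.
\begin{enumerate}
\item $F_t$ is generated in total degree $t$ and has rank at most $\binom{5m}{t}h^3(\FF)$.
\item $H_2(F)_{\bi}\cong H^1(\FF(\bi))$ if all entries of $\bi$ are nonnegative, and $H_2(F)_{\bi}=0$ otherwise.
\item The map $F_3\to F_2$ has constant rank on the set of points of $\mathbb{A}^{5m}$ at which each block of variables is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\PP^4$ the Koszul complex gives exact sequences
\begin{gather*}
0\to\Omega^u(u)\to\OO^{\binom5u}\to\OO(1)^{\binom5{u-1}}\to\cdots\to\OO(u)\to0,\\
0\to\OO(u-5)\to\cdots\to\OO(-1)^{\binom5{u+1}}\to\Omega^u(u)\to0 .
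\end{gather*}
Take external products of the sequences of each kind and tensor with $\FF$. The results are exact because the sequences are locally split. The first kind shows that $H^j(\FF\otimes\Omega^{\bu}(\bu))$ vanishes for $j<3$ and has dimension at most $h^3(\FF)\prod_l\binom5{u_l}$ for $j=3$. The second shows that it vanishes for $j>3$.

So the spectral sequence of Theorem \ref{thm:beilinson} has a single row. This row is a complex $\GG$ with
\[
\GG_t=\bigoplus_{|\bu|=t}H^3(\FF\otimes\Omega^{\bu}(\bu))\otimes\OO(-\bu),
\]
whose homology is $\FF$ for $t=3$ and zero for $t\neq3$. Replacing each $\OO(-\bu)$ by $S(-\bu)$ gives a complex $F$ satisfying (1).

If $\bi$ has a negative entry, then $F_{\bi}=0$. Otherwise the entries of $\bi-\bu$ are at least $-4$, so $\OO(\bi-\bu)$ has no higher cohomology. Hence $F_{\bi}=H^0(\GG(\bi))$ computes the hypercohomology of $\GG(\bi)$. That is, $H_t(F)_{\bi}\cong H^{3-t}(\FF(\bi))$, which proves (2).

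Finally, $\GG_3\to\GG_2\to\GG_1\to\GG_0\to0$ is exact. The cokernel of its first map is therefore the kernel of a surjection of vector bundles, and is locally free. This proves (3).
\end{proof}

\subsection{Degree bounds}

The next result lets us make general choices over a large finite field.

\begin{theorem}\label{thm:bezout}
Let $X$ be an irreducible subvariety of codimension $c$ in an affine space over an algebraically closed field, defined as a set by polynomials of degree at most $t$. If a linear projection of $X$ is not dense, then it lies in a hypersurface of degree at most $t^c$.
\end{theorem}

\begin{proof}
The variety $X$ is a component of the intersection of $c$ general combinations of the equations, so $\deg X\leq t^c$ by B\'ezout's inequality. Projection does not increase degree, and a proper subvariety lies in a hypersurface of at most its own degree. See \cite{Heintz}.
\end{proof}

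The following bounds are needed only in Section \ref{sec:upper}.

\begin{theorem}\label{thm:classical}
Let $I\subseteq k[x_1,\ldots,x_n]$ be generated in degree at most $d$, where $d\geq2$.
\begin{enumerate}
\item For every monomial ordering, $I$ has a Gr\"obner basis whose elements have degree at most $2d^{2^n}$.
\item If $\deg u\leq d$, then $I:(u)$ is generated in degree at most $(2d)^{2^n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Corollary 8.3 of \cite{Dube}. Part (2) is Hermann's bound, in the form of Theorem 3.2 of \cite{Asch}, applied to the equation $uX_0=\sum f_iX_i$ for generators $f_i$ of $I$.
\end{proof}

\section{Proof of the main theorem}

Let $m\geq2$, and let the integer $q$ of Notation \ref{not:L} be even and at least $22$.

\subsection{Two inequalities that determine Sylvester's sequence}

\begin{notation}
Put $q_1=q$ and $q_{l+1}=q_l(q_l+1)$, and let $\bs=(q_1+1,\ldots,q_m+1)$. Every $q_l$ is even, and
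\begin{equation}\label{eq:sylvester}
\frac1{q_l}-\frac1{q_l+1}=\frac1{q_{l+1}}.
\end{equation}
Given integers $a_1,\ldots,a_m\geq3$, write $\ba=(a_1,\ldots,a_m)$. Let $\ba^*$ be the $2m$-tuple that consists of the pairs
\[
\bigl(2^la_l,\ 2^l(a_l-1)\bigr)\qquad(1\leq l<m),
\]
followed by the pair $\bigl(2^m(a_m-2),\ 2^m(a_m-2)\bigr)$.
\end{notation}

\begin{lemma}\label{lem:egypt}
Let $a_1,\ldots,a_m\geq3$ be odd.
\begin{enumerate}
\item $\Sigma(\ba)\neq1/q$.
\item If $\ba=\bs$, then $\Sigma(\ba)<1/q<\Sigma(\ba^*)$.
\item If $\ba\neq\bs$ and $\Sigma(\ba)<1/q$, then $\Sigma(\ba^*)<1/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominator of $\Sigma(\ba)$ is odd and $q$ is even, which gives (1). For the rest, set $r_l=1/q-\sum_{i\leq l}1/a_i$ and
\[
\varepsilon_l=\frac1{a_l-1}-r_{l-1}\quad(l<m),\qquad \varepsilon_m=\frac1{a_m-2}-r_{m-1}.
\]
For $l<m$ the $l$th pair contributes $2^{1-l}r_{l-1}-2^{-l}r_l+2^{-l}\varepsilon_l$ to $\Sigma(\ba^*)$. The last pair contributes $2^{1-m}(r_{m-1}+\varepsilon_m)$. The sum telescopes to
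\begin{equation}\label{eq:telescope}
\Sigma(\ba^*)-\frac1q=\sum_{l<m}2^{-l}\varepsilon_l+2^{1-m}\varepsilon_m .
\end{equation}

If $\ba=\bs$, then $r_l=1/q_{l+1}>0$ for all $l$ by \eqref{eq:sylvester}. Hence $\varepsilon_l=0$ for $l<m$, while $\varepsilon_m=1/(q_m-1)-1/q_m>0$. This proves (2).

In case (3) all $r_l$ are positive. Let $t$ be the first index with $a_t\neq q_t+1$. Then $r_{t-1}=1/q_t$ and $\varepsilon_l=0$ for $l<t$. Since $r_t>0$ and $a_t$ is odd, $a_t\geq q_t+3$. If $t=m$, then $\varepsilon_m<0$ and we are done. If $t<m$, then
\[
-\varepsilon_t=\frac{a_t-q_t-1}{q_t(a_t-1)}\geq\frac23\cdot\frac{a_t-q_t}{q_ta_t}=\frac23\,r_t .
\]
For $l>t$ we have $r_{l-1}>1/a_l$ and $a_l>q$, so
\[
\varepsilon_l<\frac1{a_l-2}-\frac1{a_l}=\frac{2}{a_l(a_l-2)}<\frac2{3a_l}.
\]
The coefficients of these $\varepsilon_l$ in \eqref{eq:telescope} are positive and at most $2^{-t}$. Therefore
\[
\Sigma(\ba^*)-\frac1q<2^{-t}\cdot\frac23\Bigl(-r_t+\sum_{l>t}\frac1{a_l}\Bigr)=-2^{-t}\cdot\frac23\,r_m<0.\qedhere
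\]
\end{proof}

\subsection{A linear complex that is exact in all degrees but one}

\begin{theorem}\label{thm:complex}
Over the standard graded polynomial ring $S$ in $5m$ variables there is a complex
\[
S(-1)^{M}\xrightarrow{\ \alpha\ }S^N\xrightarrow{\ \beta\ }S(1)^{M'}
\]
of matrices of linear forms such that
\begin{enumerate}
\item $N\leq 2^{m^2+20m}q^3$;
\item $\ker\beta/\im\alpha$ is nonzero and is concentrated in a single degree $D$, with $D\geq\frac12q^{2^{m-1}}$;
\item $\alpha$ has its generic rank at every point of some plane $\Pi\subseteq\PP^{5m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=E^m\times E^m\times E^{2m}$. For $\bi\in\mathbb{Z}^m$ with all $i_l\geq-5$, put $\ba=(2i_1+13,\ldots,2i_m+13)$ and
\[
\LL_{\bi}=L(\ba)\boxtimes L(\ba)\boxtimes L(\ba^*).
\]
We claim that
\begin{equation}\label{eq:H1}
H^1(V,\LL_{\bi})\neq0\quad\text{if and only if}\quad\ba=\bs .
\end{equation}
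Use the K\"unneth formula with Lemmas \ref{lem:L} and \ref{lem:egypt}. The case $\Sigma(\ba)=1/q$ does not occur. If $\Sigma(\ba)>1/q$, then neither copy of $L(\ba)$ has a nonzero section, so $\LL_{\bi}$ has no cohomology below degree $2$. If $\Sigma(\ba)<1/q$, then
\[
H^1(\LL_{\bi})=H^0(L(\ba))^{\otimes2}\otimes H^1(L(\ba^*)).
\]
Here the first factor is nonzero, and the second is nonzero exactly when $\ba=\bs$. This proves \eqref{eq:H1}.

Next we realize the $\LL_{\bi}$ as twists of one sheaf. Group the factors of $V$ into $m$ blocks. The $l$th block consists of the $l$th factor of each $E^m$ and the $l$th pair of factors of $E^{2m}$. Let $\xi:E\to\PP^1$ be a function with polar divisor $2o$. Map the $l$th block to $\PP^4$ by
\[
E^4\xrightarrow{\ (\xi,\ \xi,\ \xi^{2^l},\ \xi^{2^l})\ }(\PP^1)^4\longrightarrow\PP^4,
\]
where the second map multiplies four binary linear forms. The composite is finite, and it pulls $\OO(1)$ back to
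\[
\OO(2o)\boxtimes\OO(2o)\boxtimes\OO(2^{l+1}o)\boxtimes\OO(2^{l+1}o).
\]
This is precisely the change in $\LL_{\bi}$ when $i_l$ increases by $1$. So the product of these maps is a finite map $\pi:V\to(\PP^4)^m$ with $\LL_{\bi}\cong\LL_{\mathbf 0}\otimes\pi^*\OO(\bi)$. Setting $\FF=\pi_*\LL_{\mathbf 0}$, we get $H^j(\FF(\bi))=H^j(V,\LL_{\bi})$ for all $j$.

If $\bi\in\{-5,\ldots,4\}^m$, then $a_1\leq21<q$, and both $\Sigma(\ba)$ and $\Sigma(\ba^*)$ exceed $1/a_1$. All three factors of $\LL_{\bi}$ then have cohomology only in degree $1$, so $\LL_{\bi}$ has cohomology only in degree $3$. Thus Lemma \ref{lem:linear} applies to $\FF$. Let $\alpha,\beta$ be the maps $F_3\to F_2\to F_1$, with the total grading shifted so that $F_2$ is generated in degree $0$.

For $\bi=\mathbf 0$ we have $\Sigma(\ba)=m/13$ and $\Sigma(\ba^*)<1$. Lemma \ref{lem:L} gives
\[
N\leq\binom{5m}2\bigl(qm\,13^{m-1}\bigr)^2\cdot q\,13^{2m}2^{m(m+1)}
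\leq m^4\,13^{4m}\,2^{m^2+m}q^3 .
\]
Since $m\leq 2^m$ and $13^4<2^{15}$, we obtain (1).

By \eqref{eq:H1} and Lemma \ref{lem:linear}(2), the homology is nonzero exactly in the multidegree with $i_l=(q_l-12)/2$. As $i_1\geq5$ and $q_m=q_{m-1}^2+q_{m-1}\geq q^{2^{m-1}}+22$, its degree after the shift is
\[
D=|\bi|-2\geq q_m/2-3\geq\tfrac12q^{2^{m-1}}.
\]
This proves (2). For (3), let $\Pi$ consist of the points at which all $m$ blocks of coordinates equal a common vector $(t_0,t_1,t_2,0,0)$, and apply Lemma \ref{lem:linear}(3).
\end{proof}

\subsection{From the complex to a prime ideal}

\begin{theorem}\label{thm:bourbaki}
Let $S,\alpha,\beta,N,D$ be as in Theorem \ref{thm:complex}, and suppose that $k$ has more than $16N^3$ elements. Then $T=S[w_1,\ldots,w_4]$ contains homogeneous ideals $I\subsetneq P$ such that
\begin{enumerate}
\item $P$ is prime of height $2$;
\item $I$ is generated in degree at most $N+1$;
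\item $I$ and $P$ agree in all degrees less than $D$;
\item $P=\sqrt I$, and $I$ is not primary.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z=\ker\beta$, $Z_0=\im\alpha$, and $H=Z/Z_0$. Since $H$ is concentrated in one degree, every variable of $S$ annihilates it. So $Z$ and $Z_0$ have the same rank $\rho\leq N$. The module $Z$ is not cyclic, because it has nonzero elements of degree $1$ and a minimal generator of degree $D>1$. It is reflexive, and reflexive $S$-modules of rank one are free, so $\rho\geq2$.

\smallskip
\emph{Choice of general elements.} We claim that there are $k$-linear combinations $\tau_1,\ldots,\tau_{\rho-2},v_1,\ldots,v_4$ of the columns of $\alpha$ such that at every point of $\Pi$
\begin{equation}\label{eq:general}
\begin{gathered}
\text{the values of the $\tau_i$ are independent, and}\\
\text{the values of the $\tau_i$ and $v_j$ together have rank $\rho$.}
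\end{gathered}
\end{equation}
The choices are parametrized by an affine space $\mathbb{A}$. At each point of $\Pi$ the columns of $\alpha$ span a space of dimension $\rho$. Among matrices of size $\rho\times(\rho\pm2)$, those not of maximal rank form an irreducible variety of codimension $3$. (For $\rho=2$ the first condition is vacuous.) Each condition in \eqref{eq:general} therefore fails on an irreducible subvariety of codimension $3$ in $\Pi\times\mathbb{A}$.

Since $\dim\Pi=2$, these subvarieties do not dominate $\mathbb{A}$. Over an affine chart of $\Pi$ they are defined by minors of degree at most $2\rho$. By Theorem \ref{thm:bezout}, the bad choices are contained in a hypersurface of degree at most $16\rho^3$. This is less than the cardinality of $k$, so the hypersurface misses a $k$-point of $\mathbb{A}$. The claim follows.

Let $U\subseteq\Spec S$ be the open set where \eqref{eq:general} holds. Its complement is a cone whose projectivization misses $\Pi$, so it has codimension at least $3$.

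\smallskip
\emph{Definition of $I$ and $P$.} Put $Z_T=Z\otimes_ST$ and $\tau_{\rho-1}=w_1v_1+\cdots+w_4v_4$. Let $G\subseteq Z_T$ be the free submodule with basis $\tau_1,\ldots,\tau_{\rho-1}$. Because $S$ is a UFD and $Z$ has rank $\rho$, there is a homogeneous $\omega\in\bigwedge^\rho S^N$ with coprime coordinates such that every wedge of $\rho$ elements of $Z$ lies in $S\omega$. Some wedge of columns of $\alpha$ is nonzero, so $0\leq\deg\omega\leq\rho$. Define $\phi:Z_T\to T$ by
\[
z\wedge\tau_1\wedge\cdots\wedge\tau_{\rho-1}=\phi(z)\,\omega ,
\]
and set $P=\phi(Z_T)$ and $I=\phi(Z_0\otimes_ST)$. The map $\phi$ vanishes on $G$ and raises degrees by $c=\rho-\deg\omega$, where $0\leq c\leq N$. In particular (2) holds.

\smallskip
\emph{The ideal $P$ over $U$.} Every point of $U$ has an affine neighborhood $\Spec S'$ on which, after renumbering the $v_j$ and $w_j$, the vectors $\tau_1,\ldots,\tau_{\rho-2},v_1,v_2$ form a basis of a direct summand of $(S')^N$. This summand is contained in $Z\otimes S'$ and has the same rank, so the two are equal. The wedge of this basis is a unit multiple of $\omega$.

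Modulo $\tau_1,\ldots,\tau_{\rho-2}$ we have $\tau_{\rho-1}=\ell_1v_1+\ell_2v_2$, where $\ell_i\in w_i+S'w_3+S'w_4$. Up to a unit,
\[
\phi(f_1v_1+f_2v_2)=f_1\ell_2-f_2\ell_1 .
\]
Thus over $S'$ we have $\ker\phi=G$ and $P=(\ell_1,\ell_2)$. It follows that the part of $\Spec(T/P)$ lying over $U$ is a vector bundle of rank $2$ on $U$. In particular, it is integral and has codimension $2$ in $\Spec T$.

\smallskip
\emph{Primality of $P$.} Let $\mathfrak q$ be a prime of $T$ that does not lie over $U$. It has height at least $3$, so $G_{\mathfrak q}$ has depth at least $3$. The module $(Z_T)_{\mathfrak q}$ is the kernel of a map of free modules, so it has depth at least $2$. By the depth lemma, $(Z_T/G)_{\mathfrak q}$ has depth at least $2$.

Hence every associated prime of $Z_T/G$ lies over $U$. The submodule $(\ker\phi)/G$ vanishes over $U$, so it is zero, and $Z_T/G\cong P$. Applying the depth lemma to $0\to P\to T\to T/P\to0$, we see that no such $\mathfrak q$ is associated to $T/P$. Since $\Spec(T/P)$ is integral over $U$ and has no associated points elsewhere, it is integral. This proves (1). It also shows that $P\cap S=0$.

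\smallskip
\emph{Comparison of $I$ and $P$.} We have $\ker\phi=G\subseteq Z_0\otimes_ST$, so
\[
P/I\cong\bigl(H\otimes_kk[w_1,\ldots,w_4]\bigr)(-c).
\]
This module is nonzero and begins in degree $D+c\geq D$, which gives (3).

The ideal $P$ is generated by $I$ and the elements $\phi(z)$ with $z\in Z$ of degree $D$. Such an element is homogeneous of degree $D+c-1>0$ in the variables of $S$. These variables annihilate $P/I$, so $\phi(z)^2\in I$. Thus $P=\sqrt I$. Finally, if $x$ is a variable of $S$ and $f\in P\setminus I$, then $xf\in I$ and $x\notin P$. So $I$ is not primary.
\end{proof}

\subsection{The lower bound on primality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\lfloor n/5\rfloor-1$, so that $m\geq5$ and $5m+5\leq n$. Let $q$ be the least even integer with $q\geq d^{1/4}$. Then $22\leq q\leq2d^{1/4}$. Put $N_0=2^{m^2+20m}q^3$. Since $m^2+20m+4\leq n^2/4$ and $d\geq2^{n^2}$,
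\[
2N_0\leq2^{m^2+20m+4}d^{3/4}\leq d .
\]
The degree $D$ in Theorem \ref{thm:complex} satisfies
\[
D\geq\tfrac12d^{2^{m-3}}>d^{2^{m-4}}\geq d^{2^{n/5-6}}.
\]
If $k$ is infinite, Theorem \ref{thm:bourbaki} gives the required ideals in $5m+4$ variables.

If $k$ is finite, let $k'=k[\theta]/(\mu)$ be its extension of degree $N_0$. It has at least $2^{N_0}>16N_0^3$ elements, so we obtain ideals $I'\subsetneq P'$ in $5m+4$ variables over $k'$. Let $I\subsetneq P$ be their preimages in the polynomial ring over $k$ with the additional variable $\theta$. The quotient rings are unchanged. The ideal $I$ is generated by $\mu$ and by lifts of the generators of $I'$, all of degree at most $2N_0$. An element of $P\setminus I$ maps to an element of $P'\setminus I'$ of no larger degree, so it has degree at least $D$.

In either case, extend the ideals to a polynomial ring in exactly $n$ variables. An element of the extension of $P$ lies in the extension of $I$ exactly when all its coefficients with respect to the new variables lie in $I$. So the degree estimate is preserved, as are the other assertions.
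\end{proof}

\section{An upper bound}\label{sec:upper}

We finish by lowering the exponent $2^{O(n^2)}$ of \cite{ST} to $2^{O(n)}$. As in \cite{SG,ST}, we localize at a maximal independent set of variables, and we treat inseparability by linear algebra over $p$th powers. The saving comes from looking for a single zero divisor, which removes the need for an induction on the variables. We call $u$ a \emph{zero divisor} for $I$ if $u\notin I$ and $I:(u)\neq I$.

\begin{lemma}\label{lem:zerodivisor}
Let $n,d\geq2$, and put $\delta=2d^{2^n}$ and $B=(n\delta)^n\delta$. Every proper non-prime ideal $I\subseteq k[x_1,\ldots,x_n]$ generated in degree at most $d$ has a zero divisor of degree at most $B^6$.
\end{lemma}

\begin{proof}
Let $y=(y_1,\ldots,y_r)$ be a maximal set of variables that is algebraically independent modulo $I$, and let $z=(z_1,\ldots,z_{n-r})$ be the other variables. Put $R=k[y]$ and $K=k(y)$. Then $A=K[z]/IK[z]$ is a nonzero finite-dimensional $K$-algebra.

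Order monomials by comparing their $z$-parts first, using a graded ordering. By Theorem \ref{thm:classical}(1), $I$ has a Gr\"obner basis $G$ of degree at most $\delta$. Clearing denominators shows that $G$ is also a Gr\"obner basis of $IK[z]$. The standard monomials $m_1,\ldots,m_e$ in $z$ form a basis of $A$. All their exponents are less than $\delta$, so $e\leq\delta^n$.

Suppose that some $f\notin I$ maps to zero in $A$. Division by $G$ shows that $f$ is multiplied into $I$ by a product of leading coefficients of elements of $G$, viewed in $R[z]$. One of these coefficients is then a zero divisor of degree at most $\delta$. So we may assume that $k[y,z]/I\subseteq A$. Now $A$ is not a field, and any polynomial whose image in $A$ is a nonzero nonunit is a zero divisor. If $r=0$, some $k$-linear combination of the $m_l$ will do. Assume therefore that $r\geq1$.

We first bound the multiplication table of $A$. For each nonstandard monomial in $z$ of degree less than $n\delta$, choose a monomial multiple of an element of $G$ having it as leading monomial. These relations form a triangular linear system of size at most $(n\delta)^n$, whose coefficients lie in $R$ and have degree at most $\delta$. By Cramer's rule there is a nonzero $h\in R$ of degree at most $B$ such that each matrix of multiplication by $hz_i$ has entries in $R$ of degree at most $B$.

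Consider $\theta=\sum_ic_iz_i$, with $c_i\in R$ of degree at most $B^2$. The characteristic polynomial of $h\theta$ is a monic element of $R[Y]$ of total degree at most $2B^3$. Suppose that the minimal polynomial of $h\theta$ over $K$ has a nonconstant proper monic factor $g$. By Gauss' lemma, $g$ divides the characteristic polynomial in $R[Y]$. Then $g(h\theta)$ is a nonzero nonunit of degree at most $2B^3\cdot3B^2\leq B^6$. So we may assume that every such $\theta$ has an irreducible minimal polynomial.

The algebra $A$ has at most $e$ points over $\overline K$. For some $a\leq ne^2$, the element $\theta=\sum_iy_1^{a(i-1)}z_i$ separates them, because each pair of points excludes fewer than $n$ values of $a$. Its coefficients have degree at most $n^2e^2\leq B^2$, so its minimal polynomial is irreducible. If $A$ had two maximal ideals, $\theta$ would take a common value at points belonging to each. Hence $A$ is local, and therefore not reduced.

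If the minimal polynomials of the $z_i$ were all separable, $A$ would be a quotient of a tensor product of finite separable extensions of $K$, and hence reduced. So $k$ has characteristic $p$ with $0<p\leq e$. There is a nonzero $u=\sum_lc_lm_l\in A$, with $c_l\in R$, such that $u^p=0$.

Write $h^{pn\delta}m_l^p=\sum_ja_{lj}m_j$ in $A$, where $a_{lj}\in R$ has degree at most $pn\delta B\leq B^3$. The condition $u^p=0$ says that $\sum_lc_l^pa_{lj}=0$ for all $j$. The ring $R$ is free over its subring $R^p=k^p[y_1^p,\ldots,y_r^p]$ of $p$th powers, with a basis consisting of scalar multiples of monomials. Expanding the $a_{lj}$ in this basis gives a homogeneous linear system over $R^p$ in the $e$ unknowns $c_l^p$. Its coefficients have degree at most $B^3$, and it has a nonzero solution. By Cramer's rule it has a nonzero solution in $R^p$ of degree at most $eB^3\leq B^4$. Taking $p$th roots gives a nonzero nilpotent of $A$ of degree at most $B^4+n\delta\leq B^6$.
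\end{proof}

\begin{theorem}\label{thm:upper}
For every field $k$ and all $n,d\geq2$, we have $b_k(n,d)\leq d^{20n4^n}$.
\end{theorem}

\begin{proof}
Let $I$ be a proper non-prime ideal generated in degree at most $d$, and let $u$ be the zero divisor given by Lemma \ref{lem:zerodivisor}. By Theorem \ref{thm:classical}(2), some $v\in(I:(u))\setminus I$ has degree at most $(2B^6)^{2^n}$. Thus $I$ is not prime up to that degree. Since $n\leq\delta\leq d^{2^n+1}$, we have
\[
2B^6\leq2\delta^{6(2n+1)}\leq d^{6(2n+1)(2^n+1)+1}\leq d^{20n2^n}.\qedhere
\]
\end{proof}

Together with Theorem \ref{thm:main}, this proves Corollary \ref{cor:main}.

\end{document}
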